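\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Pluricanonical maps of affine surfaces]{Affine surfaces, small volumes and\\ a logarithmic Bombieri theorem}
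\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14R05; Secondary: 14J29, 14E30}
\keywords{Affine surface, log general type, pluricanonical map, volume, minimal model}

\begin{abstract}
Let $U$ be a smooth complex affine surface of log general type with a log smooth completion $(X,D)$. We prove that $|m(K_X+D)|$ defines a birational map for every $m\geq 21$ and we determine the surfaces for which this fails for $m=20$. We also show that the system is nonempty for every $m\geq 6$ and that the volume of $K_X+D$ is $\frac1{78}$, $\frac1{70}$, $\frac1{60}$ or at least $\frac1{42}$. These bounds are optimal. The proofs combine an inequality for moving curves on a minimal model $(Z,B)$ with an analysis of the divisors $K_Z+\frac{m}{m+1}B$.
\end{abstract}

\maketitle

\section{Main results}

Let $U$ be a smooth complex quasi-projective surface. Write $U=X\setminus D$, where $X$ is smooth and projective and $D$ is a reduced simple normal crossing (snc) divisor. The log canonical ring $R(U)=\bigoplus_{m\geq0}H^0(m(K_X+D))$ depends only on $U$. Hence so do the log plurigenera $\bar P_m(U)=h^0(m(K_X+D))$, the rational maps $\Phi_m$ given by $|m(K_X+D)|$ and the volume $\vol(U)=\limsup 2\bar P_m(U)/m^2$. We assume that $U$ is of log general type, that is, $\vol(U)>0$. We call a map birational if it is birational onto its image.

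For projective $U$ Bombieri \cite{Bo} proved that $\Phi_m$ is birational for $m\geq5$, and this is optimal. The corresponding problem for open surfaces goes back to Sakai \cite{Sa1}, who treated semi-stable boundaries. For those the log canonical divisor of the log canonical model is Cartier. In general it has an index $I$, and Liu and Rollenske \cite{LR} recently showed that its $5I$-th multiple is very ample. But $I$ is unbounded, even for affine surfaces (see Remark \ref{rem:index}). A bound independent of $U$ exists by the boundedness theorems of \cite{Al}, \cite{AM}, \cite{HMX}, which do not give its optimal value. For affine surfaces of log Kodaira dimension one Kojima \cite{Koj2} found the optimal bound for the Iitaka fibration, which is $8$. To our knowledge the case of affine surfaces of log general type has remained open. We settle it here.

\begin{theorem}\label{thm:1}
Let $U$ be a smooth complex affine surface of log general type. Then:
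\begin{enumerate}[(1)]
\item $\Phi_m$ is birational for every $m\geq 21$.
\item $\Phi_{20}$ is not birational if and only if $R(U)\cong R(V)$ as graded rings for some smooth surface
\begin{equation}\label{eq:V}
V=\{z^2=y^3+b_4(x)y+b_7(x)\}\subseteq\C^3,\qquad \deg b_4\leq 4,\quad \deg b_7=7.
\end{equation}
\end{enumerate}
\end{theorem}

For instance, the surface $x^7+y^3+z^2=1$ shows that $21$ cannot be lowered.

Koll\'ar \cite{Kol} asked for the smallest volume of a log canonical surface with a nonzero reduced boundary. Liu and Shokurov \cite{LS} proved that it is $\frac1{462}$, a value found by Alexeev and Liu \cite{AL}. This is the best lower bound we know of that applies to all smooth affine surfaces. For them we determine all volumes below $\frac1{42}$, which is the volume of the surfaces \eqref{eq:V}. The surface $U_0$ below is obtained from a nodal cubic and an inflectional tangent, see Construction \ref{con:U0}.

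\begin{theorem}\label{thm:2}
Let $U$ be a smooth complex affine surface of log general type. Then
$$\vol(U)\in\left\{\tfrac1{78},\ \tfrac1{70},\ \tfrac1{60}\right\}\qquad\text{or}\qquad \vol(U)\geq\tfrac1{42},$$
and all four values occur. If $\vol(U)=\frac1{78}$ then $U$ contains $U_0$ as an open subset and $R(U)=R(U_0)$.
\end{theorem}

Kuramoto \cite{Ku} and Tsunoda \cite{Ts} studied the problem of finding the least $m$ for which $\bar P_m$ has to be nonzero. For affine surfaces of log general type Tsunoda's theorem gives $\bar P_{12}>0$, and Kojima \cite{Koj1} obtained $\bar P_6>0$ when the Picard group is finite. The following result needs no such assumption and covers all higher degrees.

\begin{theorem}\label{thm:3}
If $U$ is a smooth complex affine surface of log general type then $\bar P_m(U)>0$ for every $m\geq6$. On the other hand, $\bar P_m(U_0)=0$ for $1\leq m\leq5$.
\end{theorem}

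The link between the first two theorems is a criterion which involves only the volume, and no index. It has a version for every open surface.

\begin{theorem}\label{thm:4}
Let $U$ be a smooth complex quasi-projective surface of log general type and let $m\geq4$. Then $\Phi_m$ is birational in each of the following cases:
\begin{enumerate}[(1)]
\item $(2m-1)(m-3)\vol(U)>25$,
\item $U$ is affine and $m(m-3)\vol(U)\geq 9$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:5}
If $U$ is a smooth quasi-affine surface of log general type then $\Phi_m$ is birational for every $m\geq78$.
\end{corollary}

We do not claim that the last bound is optimal, and we do not determine the optimal bound for arbitrary open surfaces. For those the smallest volume is expected to be $\frac1{48983}$ (see \cite{AL}, \cite{LS}). By Theorem \ref{thm:4} this would give birationality for $m\geq785$.

\tableofcontents

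\section{Preliminaries}

For the log Minimal Model Program (MMP) and singularities of pairs we refer to \cite{KM}. We write $\equiv$ for numerical equivalence and $\{x\}=x-\lfloor x\rfloor$.

\subsection{Minimal pairs}

\begin{definition}
A \emph{minimal pair} is a projective dlt surface pair $(Z,B)$ such that $B$ is reduced (possibly zero) and $L=K_Z+B$ is nef and big. It is \emph{affine} if $Z\setminus B$ is smooth and $B$ is the support of an effective ample divisor.
\end{definition}

The surface $Z$ is $\Q$-factorial and has rational singularities. Running the MMP for $(X,D)$ we get a minimal pair with $R(U)=\bigoplus H^0(Z,mL)$.

\begin{lemma}\label{lem:model}
If $U$ is affine then there is an affine minimal pair $(Z,B)$ such that $R(U)=\bigoplus H^0(Z,mL)$, the surface $Z\setminus B$ is an open subset of $U$, and $L$ is ample in case $B$ is irreducible.
\end{lemma}

\begin{proof}
By \cite{Go} the divisor $D$ is the support of an effective ample divisor. Suppose that $Z\setminus B$ is open in $U$ and that $B$ is the support of an effective ample divisor, so that $B$ is connected. Let $\varphi\colon Z\to Z'$ be an extremal contraction of a curve $C$ with $C^2<0$. Then $C\neq B$ and $C$ meets a component of $B$ other than $C$. Hence $\varphi(C)\in\varphi_*B$ and $Z'\setminus\varphi_*B\cong Z\setminus(B\cup C)$. By the Nakai criterion $\varphi_*$ takes ample divisors to ample divisors. So both properties are preserved and the MMP ends with an affine minimal pair.

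Suppose $B$ is irreducible. Then $(Z,B)$ is plt and $B$ is ample. If $L\cdot C=0$ for an irreducible curve $C$ then $C^2<0$ and $K_Z\cdot C=-B\cdot C<0$, so $C$ can be contracted. The contraction is crepant and $C\neq B$, so the result is again a plt affine minimal pair. After finitely many such steps $L$ is ample.
\end{proof}

We call a pair as in Lemma \ref{lem:model} a \emph{minimal model of $U$}.

For a minimal pair let $\pi\colon Y\to Z$ be the minimal resolution, let $E_j$ be its exceptional curves, and put $D_Y=\pi_*^{-1}B+\sum E_j$. Denote by $(\gamma_{jk})$ the inverse of the matrix $(-E_j\cdot E_k)$. Its entries are non-negative, hence $\gamma_{jj}\geq-1/E_j^2$.

We write $[b_1,\ldots,b_s]$ for a chain $E_1+\ldots+E_s$ of smooth rational curves with $E_j^2=-b_j$. We write $d([b_1,\ldots,b_s])$ for the determinant of $(-E_j\cdot E_k)$, with the value $1$ for the empty chain, and $(2)_k$ for $2$ repeated $k$ times. For a chain one has
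\begin{equation}\label{eq:gamma}
\gamma_{jk}=\frac{d([b_1,\ldots,b_{j-1}])\,d([b_{k+1},\ldots,b_s])}{d([b_1,\ldots,b_s])}\qquad\text{for } j\leq k.
\end{equation}

\begin{notation}\label{not:main}
Let $(Z,B)$ be an affine minimal pair and let $z_1,\ldots,z_r$ be the singular points of $Z$. They lie on $B$, and away from them $B$ is snc. By the classification of dlt surface singularities, near $z_i$ the pair is analytically the quotient of $(\C^2,\{x=0\})$ by the action $(x,y)\mapsto(\zeta x,\zeta^{q_i}y)$ of the $d_i$-th roots of unity, where $0<q_i<d_i$ and $\gcd(q_i,d_i)=1$. The fiber $\pi^{-1}(z_i)$ is the chain $[b_1,\ldots,b_s]$ with $d_i/q_i=b_1-1/(b_2-\ldots)$. The curve $\pi_*^{-1}B$ meets it once, transversally, in the last component. We put
$$K=K_Z,\quad e_i=q_i/d_i,\quad I=\operatorname{lcm}(d_1,\ldots,d_r),\quad g=p_a(B),\quad v=L^2,\quad w=L\cdot B.$$
\end{notation}

The $I$-th multiple of every Weil divisor is Cartier, so intersection numbers on $Z$ belong to $\frac1I\Z$. In particular, $v\geq1/I$. Since $B$ supports an ample divisor, adjunction gives
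\begin{equation}\label{eq:w}
w=2g-2+\sum_{i=1}^r\Big(1-\frac1{d_i}\Big)>0.
\end{equation}
We call $(Z,B)$ \emph{triangular} if $g=0$ and $r=3$. In this case we order the singular points so that $e_1\leq e_2\leq e_3$.

\begin{lemma}\label{lem:basic}
Let $(Z,B)$ be an affine minimal pair.
\begin{enumerate}[(i)]
\item If $g=0$ then $r\geq3$ and $h^1(\OO_Z)=0$.
\item If $(Z,B)$ is triangular then $B$ is irreducible.
\item If $(Z,B)$ is triangular, $v=w$ and $e_i=1-1/d_i$ for all $i$, then $Y$ is a K3 surface.
\item Let $C$ be a reduced curve such that $(Z,C)$ is dlt and let $G$ be a Weil divisor. The cokernel of $\OO_Z(G-C)\to\OO_Z(G)$ is an invertible sheaf on $C$ of degree $G\cdot C-\sum_i\{(G\cdot C)_{z_i}\}$. Here $(G\cdot C)_{z_i}$ is the local intersection number, which modulo $\Z$ depends only on the local class of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first assertion follows from \eqref{eq:w}. The divisor $D_Y$ is a tree of rational curves, so the Albanese map of $Y$ sends it to a point. Since $D_Y$ supports a nef and big divisor, this map is constant.

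(ii) Otherwise the tree $B$ has at least two end components. For each such component $B_0$ we have $0\leq L\cdot B_0=-1+\sum_{z_i\in B_0}(1-1/d_i)$, so $B_0$ contains at least two singular points. Then $r\geq4$; a contradiction.

(iii) The singularities are Du Val, so $K$ is Cartier. We have $K\cdot L=v-w=0$ and $K^2=(L-B)^2=B^2-w>-1$. By the Hodge index theorem $K\equiv0$, so by (i) $Y$ is a K3 or an Enriques surface. In the latter case the preimage of the simply connected curve $D_Y$ in the K3 double cover consists of two disjoint copies of $D_Y$. Each supports a divisor of positive square, which contradicts the Hodge index theorem.

(iv) The question is local. Near a singular point of $Z$ we may assume that $C$ is the image of $\{x=0\}$ and $G$ is $k$ times the image of $\{y=0\}$. Then $(G\cdot C)_{z_i}=k/d_i$ and the cokernel is the invariant part of $y^{-k}\C\{y\}$. It consists of functions of the local parameter $y^{d_i}$ of $C$ with a pole of order at most $\lfloor k/d_i\rfloor$.
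\end{proof}

\subsection{Adjoint linear systems}

We use the Kawamata--Viehweg vanishing theorem in the following form \cite[5.1]{Sa2}: if $M$ is a nef and big $\Q$-divisor on a normal projective surface $S$ then $H^i(K_S+\lceil M\rceil)=0$ for $i>0$. No assumption on the fractional part of $M$ is needed.

The next lemma is a version of Reider's theorem \cite{Re} for $\Q$-divisors. Results of this kind are due to Sakai \cite{Sa3} and Langer \cite{La}; see also \cite{En} for their derivation from vanishing theorems. We need the exact constant, so we give a proof.

\begin{lemma}\label{lem:reider}
Let $M$ be a nef $\Q$-divisor on a smooth projective surface $Y$ and let $\lambda>2$. Assume that $M^2>\lambda^2/(\lambda-2)$ and that $M\cdot C\geq\lambda$ for every irreducible curve $C$ with $C^2\geq0$. Then $|K_Y+\lceil M\rceil|$ defines a birational map.
\end{lemma}

\begin{proof}
There are at most countably many irreducible curves of negative self-intersection on $Y$. So it suffices to separate any two distinct points $y_1,y_2$ which lie neither on these curves nor on $\Supp M$. Let $\sigma\colon Y'\to Y$ be their blowup, with exceptional divisor $F=F_1+F_2$. Put $N=\sigma^*M-2F$. Since $\lambda^2/(\lambda-2)\geq8$, we have $N^2>0$. Also $N\cdot\sigma^*M>0$, so $N$ is big. Let $N=N^++N^-$ be the Zariski decomposition.

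We have $H^1(K_{Y'}+\lceil N^+\rceil)=0$. Let $G$ be maximal among integral divisors such that $\lceil N^+\rceil\leq G\leq\lceil N\rceil$ and $H^1(K_{Y'}+G)=0$. Write $N-G=\Gamma-\Theta$, where $\Gamma$ and $\Theta$ are effective and have no common component. Then $\Gamma\leq N^-$ and $\lceil N\rceil-G=\lceil\Gamma\rceil$. If $G\cdot\Gamma_0>0$ for a component $\Gamma_0$ of $\Gamma$ then $H^1(\omega_{\Gamma_0}(G))=0$, so $H^1(K_{Y'}+G+\Gamma_0)=0$, contrary to the maximality of $G$. Therefore
$$(N-\Gamma)\cdot\Gamma=(G-\Theta)\cdot\Gamma\leq0.$$
It follows that $(N-2\Gamma)^2\geq N^2>0$. Moreover, $(N-2\Gamma)\cdot N^+=(N^+)^2>0$. Thus $N-2\Gamma$ lies in the positive cone and $(N-2\Gamma)\cdot\sigma^*M>0$.

Write $\Gamma=\sigma^*C-a_1F_1-a_2F_2$, where $C=\sigma_*\Gamma$ is effective, and put $s=M\cdot C$. The last inequality says that $s<\frac12M^2$. By the Hodge index theorem and the inequality $(N-\Gamma)\cdot\Gamma\leq0$ we get
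\begin{equation}\label{eq:reider}
0\leq s-\frac{s^2}{M^2}\leq(M-C)\cdot C\leq a_1(2-a_1)+a_2(2-a_2)\leq2.
\end{equation}
The function $s-s^2/M^2$ increases on $[0,\frac12M^2]$ and $\lambda-\lambda^2/M^2>2$. Hence $s<\lambda$.

Near $F$ the divisors $N$ and $\Gamma$ are integral. So a component of $C$ passing through $y_1$ or $y_2$ would have coefficient at least $1$ and non-negative self-intersection, which would give $s\geq\lambda$. Thus there is no such component and $a_1,a_2\leq0$. Now \eqref{eq:reider} forces $a_1=a_2=0$. We obtain
$$K_{Y'}+G=\sigma^*(K_Y+\lceil M\rceil-\lceil C\rceil)-F.$$
The vanishing of $H^1$ of this divisor shows that $|K_Y+\lceil M\rceil-\lceil C\rceil|$ separates $y_1$ and $y_2$. Since $C$ avoids these points, so does $|K_Y+\lceil M\rceil|$.
\end{proof}

\section{Minimal pairs: moving curves}

\begin{remark}[The strategy]
Lemma \ref{lem:reider} needs a lower bound for the degree of moving curves. We show that a moving curve of small degree has self-intersection close to $1$ or larger on an affine minimal pair, even if it is a fiber of a fibration of $Y$. The Hodge index theorem then bounds its degree in terms of $v$ alone. This proves Theorem \ref{thm:4}, and so reduces Theorem \ref{thm:1} to pairs with $v<\frac1{37}$. We describe these pairs in Section \ref{sec:small}. One of them requires a direct computation, which is made in Section \ref{sec:U0}.
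\end{remark}

\begin{lemma}\label{lem:moving}
Let $(Z,B)$ be a minimal pair, let $C'\subseteq Y$ be an irreducible curve with $(C')^2\geq0$ and let $C=\pi(C')$. Then $L\cdot C+2C^2\geq1$. If $(Z,B)$ is affine then $L\cdot C+C^2\geq1$.
\end{lemma}

\begin{proof}
Write $K_Y+D_Y=\pi^*L+\sum a_jE_j$ and put $n_j=C'\cdot E_j\geq0$. Since the pair is log canonical and $\pi$ is minimal, $0\leq a_j\leq1$. By the Hodge index theorem $L\cdot C>0$. So the integer $(K_Y+D_Y)\cdot C'$ is positive, that is,
$$L\cdot C+\sum a_jn_j\geq1.$$
On the other hand,
$$C^2=(C')^2+\sum_{j,k}\gamma_{jk}n_jn_k\geq\sum_j\gamma_{jj}n_j.$$
It remains to compare $a_j$ with $\gamma_{jj}$. We have $0=\pi^*L\cdot E_j\geq(K_Y+(1-a_j)E_j)\cdot E_j=-2-a_jE_j^2$, hence $a_j\leq2\gamma_{jj}$.

If the pair is affine then $E_j$ belongs to a chain $E_1+\ldots+E_s$ as in \ref{not:main}. The divisor $K_Y+D_Y$ has degree $-1$ on $E_1$ and degree $0$ on the other components of this chain. So $a_j=\gamma_{1j}$, and $\gamma_{1j}\leq\gamma_{jj}$ by \eqref{eq:gamma}.
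\end{proof}

\begin{proposition}\label{prop:criterion}
Let $(Z,B)$ be a minimal pair and let $m\geq4$. Let $H$ be a nef $\Q$-divisor with $0\leq H\leq B$ and put $M=(m-1)L+H$. Then $|mL|$ defines a birational map if
$$M^2>\frac{25(m-1)^2}{(2m-1)(m-3)},\quad\text{or if $(Z,B)$ is affine and}\quad M^2>\frac{9(m-1)^2}{m(m-3)}.$$
\end{proposition}

\begin{proof}
Put $k=2$ in the first case and $k=1$ in the second. Let
$$\theta=\frac{m-3}{k(m-1)+1},\qquad\lambda=2+\theta=(m-1)(1-k\theta).$$
In both cases the assumption reads $M^2>\lambda^2/\theta$. Let $C$ be as in Lemma \ref{lem:moving} and suppose $M\cdot C<\lambda$. Then $L\cdot C<1-k\theta$, so $C^2>\theta$. The Hodge index theorem gives $(M\cdot C)^2\geq M^2C^2>\lambda^2$; a contradiction. Thus Lemma \ref{lem:reider} applies to $\pi^*M$. Since $\pi_*(K_Y+\lceil\pi^*M\rceil)=K_Z+(m-1)L+\lceil H\rceil\leq mL$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
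We have $\vol(U)=L^2$. For (1) apply Proposition \ref{prop:criterion} with $H=0$. For (2) take for $H$ a small positive multiple of an effective ample divisor supported on $B$. Then $M^2>(m-1)^2L^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:5}]
We may choose $X$ so that it dominates a projective closure of an affine surface containing $U$. Then $D$ supports a nef and big divisor, so the log canonical model of $(X,D)$ has a nonzero boundary. By \cite[Theorem 1.4]{LS} a projective log canonical surface pair with nonzero reduced boundary and ample log canonical divisor has volume at least $\frac1{462}$. For $m\geq78$ we have $(2m-1)(m-3)\geq11625>25\cdot462$.
\end{proof}

\section{Minimal pairs: small volumes}\label{sec:small}

From now on $U$ is affine and $(Z,B)$ is a minimal model of $U$. We use Notation \ref{not:main}. Put
$$h(m)=\chi(\OO_Z(K+mL))\qquad\text{and}\qquad f(m)=h(m)-h(m-1).$$
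Then $h(0)=\chi(\OO_Z)$. For $m\geq1$ the vanishing theorem gives
$$h(m)=h^0\big((m+1)(K+\tfrac m{m+1}B)\big)\geq0.$$
In particular, if $m\geq2$ and $f(m)>0$ then $h(m)>0$.

For complements of rational cuspidal curves the number $h^0(2K_X+D)$ was computed in this way by Palka \cite[Section 4]{Pa}, who analyzed these surfaces through the positivity of $K_X+\frac12D$. We need all coefficients $\frac m{m+1}$. The following formula is a case of the Riemann--Roch theorem with local corrections (cf.\ \cite{Bl}); for related estimates of log plurigenera see \cite{Ku}, \cite{Ts}.

\begin{proposition}\label{prop:RR}
For every $m\geq1$ we have $f(m)=mv+1-g-\sum_{i=1}^r\{me_i\}$. In particular, $v-\sum e_i\in\Z$.
\end{proposition}

\begin{proof}
By Serre duality $h(m)=\chi(-mL)$. Let $A$ be a smooth very ample curve avoiding the points $z_i$, such that $\OO_Z(A-L)$ is globally generated. Let $T$ be a general member of $|A-L|$.

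In the coordinates of \ref{not:main} the form $dx\wedge dy/xy$ and the function $y/x^{q_i}$ are invariant. So near $z_i$ we have $-L\sim\{y=0\}\sim q_iB$. The preimage of $T$ in $\C^2$ is therefore given by a semi-invariant function of the same weight as $y$. By global generation the coefficient of $y$ in this function is nonzero. Together with the Bertini theorem this shows that $T$ is smooth, $(Z,T)$ is plt and $(B\cdot T)_{z_i}=1/d_i$. By Lemma \ref{lem:basic}(iv)
\begin{align*}
\chi(A-mL)-h(m-1)&=(A-mL)\cdot T-\sum\{me_i\}+\chi(\OO_T),\\
\chi(A-mL)-h(m)&=(A-mL)\cdot A+\chi(\OO_A).
\end{align*}
Hence $f(m)=mv-A\cdot L-\sum\{me_i\}+\chi(\OO_T)-\chi(\OO_A)$. By adjunction and \eqref{eq:w}
\begin{align*}
2\chi(\OO_T)-2\chi(\OO_A)&=(K+A)\cdot A-(K+T)\cdot T+\sum(1-1/d_i)\\
&=2A\cdot L-w+\sum(1-1/d_i)=2A\cdot L+2-2g.\qedhere
\end{align*}
\end{proof}

If $\chi(\OO_Z)=1$ and $h(1)=0$ then $f(1)=-1$, and the proposition becomes
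\begin{equation}\label{eq:f}
v=g-2+\sum e_i,\qquad f(m)=\sum\lfloor me_i\rfloor-(2m-1)+(m-1)g.
\end{equation}

Let $\tau$ be the least real number for which $\tau L-B$ is pseudo-effective. As in \cite{Kol}, \cite{AL} and \cite{LS}, this threshold bounds the volume from below.

\begin{lemma}\label{lem:tau}
With the above notation:
\begin{enumerate}[(i)]
\item $w\leq\tau v$. If $B$ is irreducible, $\tau\leq k$ and $w=kv$, then $B\equiv kL$.
\item If $h(m)>0$ for some $m\geq1$ then $\tau\leq m+1$.
\item If $Z$ is not rational then $\tau\leq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Intersect $\tau L-B$ with $L$. If $B$ is irreducible then $L$ is ample, so a pseudo-effective class orthogonal to $L$ is zero.

(ii) We have $K+mL=(m+1)L-B$.

(iii) Suppose $K+\frac23B$ is not pseudo-effective. The MMP for the klt pair $(Z,\frac23B)$ ends with a Mori fiber space. Its base is a curve, because log terminal del Pezzo surfaces are rational. A general fiber $C$ of the induced fibration of $Z$ has $C^2=0$, $K\cdot C=-2$ and $B\cdot C\leq2$. So $L\cdot C\leq0$, which is impossible for a nef and big divisor.
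\end{proof}

The inequalities $h(m)\geq0$ restrict the numbers $e_i$.

\begin{lemma}\label{lem:farey}
Assume that $\chi(\OO_Z)=1$ and $h(1)=0$.
\begin{enumerate}[(i)]
\item Let $(Z,B)$ be triangular. Then $e_1\geq\frac12$ and $e_2\geq\frac23$. If $e_1<\frac23$ then $e_3\geq\frac34$. If $e_1<\frac23$ and $e_2<\frac34$ then $h(2)=h(3)=h(4)=0$, and $e_1\geq\frac35$ or $e_3\geq\frac45$.
\item Let $h(2)=\ldots=h(6)=0$. Then $g=0$, $\tau\leq13$ and, after reordering,
$$\tfrac12\leq e_1<\tfrac23\leq e_2<\tfrac34\leq e_3<\tfrac56,\qquad e_i<\tfrac16\ \text{ for } i\geq4.$$
If moreover $e_1<\frac35$ then $\tau\leq11$, and $e_1\geq\frac47$ or $e_2\geq\frac57$ or $r\geq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu(x)$ be the number of indices with $e_i\geq x$. Then $\sum_i\lfloor me_i\rfloor=\sum_{k=1}^{m-1}\nu(\frac km)$.

(i) By \eqref{eq:f} $0\leq h(2)=\nu(\frac12)-3$, so $e_1\geq\frac12$ and $h(2)=0$. Next, $0\leq h(3)=\nu(\frac23)-2$. If $e_1<\frac23$ then $h(3)=0$ and $0\leq h(4)=\nu(\frac34)-1$. If also $e_2<\frac34$ then $h(4)=0$ and $0\leq h(5)=\nu(\frac35)+\nu(\frac45)-3$.

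(ii) The equations $f(2)=f(3)=f(4)=f(6)=0$ give
\begin{gather*}
\nu(\tfrac12)=3-g,\qquad \nu(\tfrac13)+\nu(\tfrac23)=5-2g,\\
\nu(\tfrac14)+\nu(\tfrac34)=4-2g,\qquad \nu(\tfrac16)+\nu(\tfrac56)=3-2g.
\end{gather*}
Since $\nu(\frac16)\geq\nu(\frac12)$, we get $g=0$, $\nu(\frac16)=\nu(\frac12)=3$ and $\nu(\frac56)=0$. Then $\nu(\frac23)=2$ and $\nu(\frac34)=1$. This proves the displayed inequalities.

If $e_1\geq\frac35$ then $f(12)\geq7+8+9-23>0$, so $\tau\leq13$. Assume $e_1<\frac35$. Then $f(5)=0$ gives $e_3\geq\frac45$. Since $f(7)=h(7)\geq0$, we have $\sum\lfloor7e_i\rfloor\geq13$. So $e_1\geq\frac47$, or $e_2\geq\frac57$, or $e_i\geq\frac17$ for some $i\geq4$. In the first case $f(9)\geq5+6+7-17>0$. In the other two $\sum\lfloor10e_i\rfloor\geq20$, so $f(10)>0$. Thus $\tau\leq11$.
\end{proof}

Below we often use the elementary fact that a fraction lying strictly between $\frac ab$ and $\frac cd$, where $bc-ad=1$, has denominator at least $b+d$.

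\begin{proposition}\label{prop:small}
If $v<\frac1{37}$ then $(Z,B)$ is triangular and one of the following holds:
\begin{enumerate}[(a)]
\item $(e_1,e_2,e_3)=(\frac12,\frac23,\frac67)$, $v=\frac1{42}$ and $Y$ is a K3 surface.
\item $(e_1,e_2,e_3)=(\frac12,\frac23,1-\frac an)$ with coprime integers $a\geq2$ and $n\geq7a-1$, and $\tau\leq7$.
\item $e_1=\frac12$, $\frac57\leq e_2<\frac34$, $\frac45\leq e_3<\frac56$ and $\tau\leq11$.
\item $\frac35\leq e_1<\frac23\leq e_2<\frac34\leq e_3$ and $\tau\leq13$.
\end{enumerate}
In cases (b)--(d) the surface $Z$ is rational and $v=e_1+e_2+e_3-2$.
\end{proposition}

\begin{proof}
Note that $I>37$ and $w<\tau/37$.

Suppose the pair is not triangular. By \eqref{eq:w} either $w\geq\frac14$, or $g=0$ and the orders $d_i$ are $2,2,2,3$. The latter gives $I=6$, so $w\geq\frac14$ and $\tau>7$. By Lemma \ref{lem:tau} the surface $Z$ is rational and $h(1)=\ldots=h(6)=0$. Lemma \ref{lem:farey}(ii) gives $g=0$ and $\tau\leq13$. Since $r\geq4$, it also gives $w\geq2-\frac12-\frac13-\frac14-\frac17>\frac{13}{37}$; a contradiction. So the pair is triangular and $w=1-\sum1/d_i$.

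Assume $\tau\leq2$. Then $w<\frac1{18}$, so the orders are $(2,3,7)$, $(2,3,8)$ or $(2,4,5)$. Only the first triple has $I>37$. For it $v$ and $B^2$ are at least $\frac1{42}=w$, while $vB^2\leq w^2$ by the Hodge index theorem. Hence $v=w=\frac1{42}$. The condition $v-\sum e_i\in\Z$ gives $(e_1,e_2,e_3)=(\frac12,\frac23,\frac67)$. By Lemma \ref{lem:basic}(iii) we get (a).

Assume $\tau>2$. Then $h(1)=0$ and $K$ is not pseudo-effective. So $Y$ is ruled, and it is rational by Lemma \ref{lem:basic}(i). Thus \eqref{eq:f} and Lemma \ref{lem:farey}(i) apply.

Suppose $e_1\geq\frac23$. Then $f(3)>0$, so $w<\frac4{37}$. All orders are at least $3$, so they are $3,3,4$ and $I=12$; a contradiction. Suppose $e_2\geq\frac34$. Then $f(4)>0$, so $w<\frac5{37}$. Since $d_2,d_3\geq4$, up to permutation the orders are $(2,4,n)$ with $n\leq8$, or $(2,5,5)$, or $(2,5,6)$. So $I\leq30$; a contradiction. Therefore $\frac12\leq e_1<\frac23\leq e_2<\frac34\leq e_3$.

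If $e_1\geq\frac35$ then $f(12)>0$ and we get (d). Let $e_1<\frac35$. Then $e_3\geq\frac45$ and $h(2)=\ldots=h(5)=0$. Moreover, $h(6)=1$ if $e_3\geq\frac56$, and $h(6)=0$ otherwise. In both cases $\tau\leq11$, by Lemmas \ref{lem:tau}(ii) and \ref{lem:farey}(ii). If $e_1\neq\frac12$ then $d_1\geq7$ and $w\geq1-\frac17-\frac13-\frac15>\frac{11}{37}$, which is impossible. So $e_1=\frac12$. If $e_3<\frac56$ then Lemma \ref{lem:farey}(ii) gives (c).

Finally, let $e_3\geq\frac56$. Then $\tau\leq7$. If $e_2\neq\frac23$ then $d_2\geq7$ and $w\geq\frac12-\frac17-\frac16>\frac7{37}$, which is impossible. So $e_2=\frac23$. Writing $e_3=1-\frac an$ with $n=d_3$ we have
\begin{equation}\label{eq:b}
v=\frac{n-6a}{6n},\qquad w=\frac{n-6}{6n}.
\end{equation}
The inequality $w\leq7v$ means that $n\geq7a-1$. Since $Y$ is rational, Lemma \ref{lem:basic}(iii) excludes $a=1$. We get (b).
\end{proof}

\begin{example}\label{ex:6070}
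The following pairs have $K+\frac{12}{13}B\equiv0$ and $K+\frac{10}{11}B\equiv0$ respectively. The first is due to Koll\'ar, and pairs with the second property were found by Abe; see the introduction of \cite{LS}.

(i) Let $Z=\PP(3,4,5)$ and $B=\{x^3y+y^2z+z^2x=0\}$. The curve $B$ is quasi-smooth and contains all singular points of $Z$. So $(Z,B)$ is an affine minimal pair with $L=\OO(1)$ and $v=\frac1{60}$.

(ii) By blowing up $k$ times at a point \emph{along} a smooth branch we mean blowing up this point and the next $k-1$ infinitely near points of the branch. Let $\ell_0,\ldots,\ell_3\subseteq\PP^2$ be general lines. Blow up twice at $\ell_0\cap\ell_1$ along $\ell_1$, four times at $\ell_2\cap\ell_3$ along $\ell_2$ and twice at $\ell_1\cap\ell_3$ along $\ell_3$. Remove the three exceptional $(-1)$-curves from the reduced total transform of the lines. What remains is the proper transform of $\ell_0$, of self-intersection $0$, with the chains $[2]$, $[2,2,3]$ and $[2,2,2,2]$ attached by their last components. Contracting the chains we get a plt pair $(Z,B)$ of Picard rank one with $w=\frac{11}{70}$ and $B^2=\frac12+\frac37+\frac45=\frac{121}{70}$. It is an affine minimal pair with $v=w^2/B^2=\frac1{70}$.
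\end{example}

\begin{proof}[Proof of Theorem \ref{thm:2} (part 1)]
Assume $v<\frac1{42}$, so that one of the cases (b)--(d) of Proposition \ref{prop:small} holds. We show that $v\in\{\frac1{78},\frac1{70},\frac1{60}\}$.

Write $K_Y=\pi^*K-\sum\alpha_jE_j$, where $0\leq\alpha_j<1$. The Noether formula gives
\begin{equation}\label{eq:noether}
K^2=10-\rho(Y)+\sum\alpha_j(-E_j^2-2).
\end{equation}
If the $E_j$ consist of $n_2$ curves of self-intersection $-2$ and $n_3\geq1$ curves of self-intersection $-3$, then $\rho(Y)\geq1+n_2+n_3$, and so $K^2<9-n_2$.

In case (b) the inequality $v<\frac1{42}$ means by \eqref{eq:b} that $n<7a$. So $n=7a-1$ and $w=7v$. By Lemma \ref{lem:tau}(i) $K\equiv-6L$, hence $K^2>0$. The chains are $[2]$, $[2,2]$ and $[(2)_5,3,(2)_{a-2}]$, so $n_2=a+6<9$. Thus $a=2$, $n=13$ and $v=\frac1{78}$.

In case (c) we have $w<\frac{11}{42}$. If $e_3\neq\frac45$ then $d_3\geq11$ and $w\geq\frac12-\frac17-\frac1{11}>\frac{11}{42}$. So $e_3=\frac45$, $v=e_2-\frac7{10}$ and $w=\frac3{10}-\frac1{d_2}$. The inequality $w\leq11v$ reads $11q_2\geq8d_2-1$. Since $e_2<\frac7{10}+\frac1{42}<\frac8{11}$, it is an equality. Then $d_2\equiv7\pmod{11}$ and $v=\frac3{110}-\frac1{11d_2}<\frac1{42}$, so $d_2\in\{7,18\}$. Suppose $d_2=18$. Then $v=\frac1{45}$ and $K\equiv-10L$, so $K^2=\frac{20}9$. But the chains are $[2]$, $[2,2,3,3]$ and $[(2)_4]$, so $K^2<2$; a contradiction. Thus $d_2=7$ and $v=\frac1{70}$.

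In case (d) put $(c_1,c_2,c_3)=(\frac35,\frac23,\frac34)$. If $e_i\neq c_i$ for some $i$ then
$$\frac1{5d_i}\leq e_i-c_i\leq v-\frac1{60}<\frac1{140},$$
so $d_i>28$. Then $w>1-\frac13-\frac14-\frac1{28}>\frac{13}{42}>13v$; a contradiction. Thus $v=\frac1{60}$.

The values $\frac1{60}$ and $\frac1{70}$ occur by Example \ref{ex:6070}. The value $\frac1{42}$ occurs in the next proof, and the value $\frac1{78}$ is treated in Section \ref{sec:U0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1} (part 1)]
We prove the theorem for $v\neq\frac1{78}$. Let $m\geq20$. If $v\geq\frac1{37}$ then $m(m-3)v>9$, so $\Phi_m$ is birational by Theorem \ref{thm:4}. We may therefore assume that we are in one of the cases of Proposition \ref{prop:small}.

Consider cases (b)--(d). In case (b) with $a=2$ the inequality $v<\frac1{37}$ forces $n=13$ and $v=\frac1{78}$. So here $a\geq3$ and $n\geq20$. In the three cases $w$ is then at least $\frac7{60}$, $\frac{11}{70}$ and $\frac{13}{60}$, hence $v$ is at least $\frac1{60}$, $\frac1{70}$ and $\frac1{60}$ respectively. The curve $B$ is ample, and for $M=(m-1)L+B$ we obtain
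$$M^2>361v+38w>10>\frac{9(m-1)^2}{m(m-3)}.$$
By Proposition \ref{prop:criterion} $\Phi_m$ is birational.

Consider case (a). For $m\geq21$ we have $m(m-3)v\geq9$, so $\Phi_m$ is birational by Theorem \ref{thm:4}. The divisor $D_Y$ is a tree of $(-2)$-curves on a K3 surface, with one branching component and arms of lengths $1$, $2$ and $6$. Let $S$ be the end of the longest arm. Then $D_Y-S$ is of type $\widetilde E_8$, so it supports a fiber of type $II^*$ of an elliptic fibration of $Y$, and $S$ is a section. The other fibers are irreducible, because the affine surface $Y\setminus D_Y$ contains no complete curves. Put the special fiber over $x=\infty$. The Weierstrass coefficients are sections of $\OO_{\PP^1}(8)$ and $\OO_{\PP^1}(12)$, and type $II^*$ means that at $\infty$ they vanish to order at least $4$ and exactly $5$ respectively. So $Z\setminus B=Y\setminus D_Y$ is of the form \eqref{eq:V}.

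Conversely, a smooth surface $V$ as in \eqref{eq:V} is the complement of a section $S$ and a fiber of type $II^*$ in an elliptic K3 surface. Contracting the three arms we get a minimal model of $V$ with $L=B$ and $v=-2+\frac12+\frac23+\frac67=\frac1{42}$. By \eqref{eq:gamma} the coefficient of $S$ in $\pi^*B$ is $\frac17$. So the elements of $H^0(20B)$ are regular functions on $V$ with a pole of order at most $2$ along $S$. The functions $y$ and $z$ have poles of order $2$ and $3$ along $S$, hence these elements belong to $\C[x,y]$. Thus $\Phi_{20}$ is invariant under $z\mapsto-z$ and is not birational. Finally, whether $\Phi_{20}$ is birational depends only on the graded ring $R(U)$.
\end{proof}

We turn to the log plurigenera. By Lemma \ref{lem:basic}(iv) and \eqref{eq:w} the cokernel $\mathcal L_m$ of $\OO_Z(K+(m-1)L)\to\OO_Z(mL)$ is an invertible sheaf on $B$ with Euler characteristic
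\begin{equation}\label{eq:chi}
\chi_m=(2m-1)(g-1)+\sum_{i=1}^r\Big\lfloor m-\frac m{d_i}\Big\rfloor.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:3} (part 1)]
Let $\Sigma$ be the semigroup of positive integers $m$ with $\bar P_m(U)>0$. For $m\geq2$ the vanishing theorem gives $\bar P_m(U)=h(m-1)+h^0(\mathcal L_m)$. So $m\in\Sigma$ if $h(m-1)>0$ or $\chi_m>0$. It suffices to show that $\Sigma$ contains one of the sets $\{2,3\}$, $\{2,7\}$, $\{3,4\}$, $\{4,5,6,7\}$ or $\{6,\ldots,11\}$.

If $g\geq1$ then $\chi_2,\chi_3>0$ by \eqref{eq:w}. If $h^0(K)>0$ then $1\in\Sigma$. So we assume $g=0$ and $h^0(K)=0$. Then $\chi(\OO_Z)=1$ and Proposition \ref{prop:RR} gives
$$h(2)=3h(1)-3+\#\{i: e_i\geq\tfrac12\}.$$
If $h(1)>0$ then $2\in\Sigma$. Also $3\in\Sigma$, because $h(2)>0$ if some $d_i$ equals $2$, and $\chi_3=2r-5>0$ otherwise. So we assume $h(1)=0$ and we use \eqref{eq:f}.

Let $r\geq4$. Then $\chi_2>0$, and $\chi_7>0$ unless the orders are $2,2,2,3$. In the latter case $v>0$ forces the $e_i$ to be $\frac12,\frac12,\frac12,\frac23$, so $h(2)=1$ and $3\in\Sigma$.

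Let $r=3$. We apply Lemma \ref{lem:farey}(i). If $e_1\geq\frac23$ then $\chi_3>0$ and $h(3)>0$. If $\frac12<e_1<\frac23$ then $d_1\geq5$, $d_2\geq3$ and $d_3\geq4$, so $\chi_3,\chi_4>0$. In both cases $3,4\in\Sigma$. Let $e_1=\frac12$. If $e_i=1-1/d_i$ for all $i$ then $v=w$ and $Y$ is a K3 surface, contrary to $h^0(K)=0$. So $\frac23\leq e_i\leq1-2/d_i$ for $i=2$ or $i=3$, and then $d_i\geq7$.

If $e_2=\frac23$ then $\frac56<e_3\leq1-2/d_3$, so $d_3\geq13$. We get $\chi_m>0$ for $m=6,8,9,10,11$, and $f(6)>0$ gives $7\in\Sigma$. If $e_2>\frac23$ then $d_2\geq4$, and $d_3\geq5$ because $e_2+e_3>\frac32$. Since $\max(d_2,d_3)\geq7$, we get $\chi_4,\chi_6,\chi_7>0$. Finally, $\chi_5>0$ if $d_2\geq5$, and $f(4)>0$ if $d_2=4$. So $5\in\Sigma$.
\end{proof}

\section{The surface of volume $1/78$}\label{sec:U0}

In this section we construct $U_0$ and we complete the proofs of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}.

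\begin{construction}\label{con:U0}
Let $F=y^2-x^2-x^3$. Let $C\subseteq\PP^2$ be the closure of $\{F=0\}$ and let $\ell$ be the line at infinity, which is an inflectional tangent of $C$. Blow up three times at $C\cap\ell$ along $C$, with exceptional curves $G_1,G_2,G_3$. Blow up six times at the node along the branch $y=x\sqrt{1+x}$, with exceptional curves $A_1,\ldots,A_6$. Denote proper transforms by the same letters. The $(-1)$-curve $G_3$ meets the last components of the three disjoint chains
$$\ell=[2],\qquad G_1+G_2=[2,2],\qquad A_5+\ldots+A_1+C=[(2)_5,3].$$
Let $Z_0$ be the surface obtained by contracting these chains. Let $B$ and $A$ be the images of $G_3$ and $A_6$, and put $U_0=Z_0\setminus B$.

The pair $(Z_0,B)$ is plt and $\rho(Z_0)=1$. The orders of the singular points are $2,3,13$, so $w=\frac7{78}$, and $B^2=-1+\frac12+\frac23+\frac6{13}=\frac{49}{78}$. Hence $B\equiv7L$ is ample. Thus $U_0$ is a smooth affine surface with minimal model $(Z_0,B)$ and volume $\frac1{78}$.
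\end{construction}

\begin{remark}\label{rem:index}
If we blow up $k\geq6$ times at the node then the last chain becomes $[(2)_{k-1},k-3]$, with determinant $k^2-4k+1$. We get smooth affine surfaces whose log canonical models have arbitrarily large index.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:2} (part 2)]
Let $(Z,B)$ be a minimal model with $v=\frac1{78}$. By Lemma \ref{lem:model} it suffices to show that it is isomorphic to the pair of Construction \ref{con:U0}. By part 1 the chains are $[2]$, $[2,2]$ and $[(2)_5,3]$, and $B\equiv7L$. Hence $\pi_*^{-1}B$ has self-intersection $\frac{49}{78}-\frac12-\frac23-\frac6{13}=-1$. We have $K^2=\frac6{13}$, and the coefficient $\alpha_j$ of the $(-3)$-curve is also $\frac6{13}$. So \eqref{eq:noether} gives $\rho(Y)=10$.

Contract $\pi_*^{-1}B$ and then the two curves of the chain $[2,2]$. We get a smooth rational surface $Y'$ of Picard rank $7$. Let $\ell$ and $C$ be the images of the chain $[2]$ and of the $(-3)$-curve. They are smooth rational curves with $\ell^2=1$ and $C^2=0$, and they meet in one point with multiplicity $3$. The system $|\ell|$ gives a birational morphism $Y'\to\PP^2$, which contracts exactly the six irreducible curves disjoint from $\ell$. It maps $C$ onto a rational cubic and $\ell$ onto an inflectional tangent.

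Five of the contracted curves form the chain $[(2)_5]$. The sixth is therefore the only $(-1)$-curve among them. So the exceptional locus is connected and lies over the singular point of the cubic. Being negative definite, it is the chain $[(2)_5,1]$. This means that none of the six centers of blowups lies on two exceptional curves. Since $C^2=0=9-4-5$, all centers lie on the proper transforms of the cubic. If the cubic had a cusp then the third center would lie on the first two exceptional curves. So the cubic is nodal and the blowups are made along one branch.

In suitable coordinates a nodal cubic with an inflectional tangent is $\{F=0\}$ with the line at infinity, and $y\mapsto-y$ interchanges the two branches. Thus we recover Construction \ref{con:U0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3} (part 2)]
Let $1\leq m\leq5$. On $Z_0$ the divisor $mL-B\equiv(m-7)L$ has no sections. By \eqref{eq:chi} $\chi_m\leq0$, so the sheaf $\mathcal L_m$ on $B\cong\PP^1$ has no sections either. Hence $\bar P_m(U_0)=0$.
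\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1} (part 2)]
By Theorem \ref{thm:2} it remains to show that for $U_0$ the map $\Phi_m$ is birational for all $m\geq20$. For $m\geq22$ the divisor $M=(m-1)L+B\equiv(m+6)L$ has $M^2\geq\frac{784}{78}>10$, so Proposition \ref{prop:criterion} applies. For $m=20$ and $m=21$ we write down sections.

We have $Z_0\setminus(A\cup B)=\C^2\setminus\{F=0\}$. The valuation $\ord_B$ is monomial in $x,y$, with $\ord_Bx=-2$ and $\ord_By=-3$. The valuation $\ord_A$ is monomial in the local coordinates $x$ and $\eta=y-x\sqrt{1+x}$, with $\ord_Ax=1$ and $\ord_A\eta=6$. Hence $\ord_BF=-6$ and $\ord_AF=7$, and the divisor of the form $dx\wedge dy/F$ is $-A$. So $L\sim B-A$, and $H^0(mL)$ contains every polynomial $u$ with
$$-\ord_Bu\leq m\leq\ord_Au.$$
For $m=21$ it contains $F^3$, $xF^3$ and $yF^3$, so $\Phi_{21}$ is birational.

For $m=20$ put
\begin{gather*}
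\alpha=5x^2+20x+16,\qquad \beta=x^2+12x+16,\\
u_0=\beta y-\alpha x,\qquad u_1=-\alpha y+x(1+x)\beta.
\end{gather*}
Parametrize the cubic by $x=t^2-1$, $y=tx$, so that the branch $\eta=0$ corresponds to $t=1$. Then $\beta t\mp\alpha=(t\mp1)^5$, and $u_j$ restricts to $t^jx(t-1)^5$. Thus $u_0$ and $u_1$ vanish to order $6$ on the branch, which gives $\ord_Au_j\geq6$. Also $-\ord_Bu_j\leq8$. It follows that $H^0(20L)$ contains $F^3$, $xF^3$, $u_0F^2$ and $u_1F^2$.

The function field of the image of $\Phi_{20}$ therefore contains $x$ and $u_1/u_0$. The latter is a fractional linear function of $y$ over $\C(x)$ with determinant $x(\alpha^2-(1+x)\beta^2)=-x^6\neq0$. So this field is $\C(x,y)$, and $\Phi_{20}$ is birational.
\end{proof}

\end{document}
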